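\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title[Sums of quadratic forms]{Sums of quadratic forms over valuation rings and over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the analogue of Horn's problem for quadratic forms over a ring: which equivalence classes
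contain forms adding up to zero? Over a henselian valuation ring with residue field of characteristic
other than two and not too small, we solve the problem for all ranks and any number of summands.
The answer is one inequality for a Witt index at each scale. Over the integers we prove the Hasse principle
for three forms of rank at least five, under a sharp condition on the signatures. We deduce a description of
the invariant factors of sums of symmetric $p$-adic matrices for $p\ge 7$, a converse to Weyl's inequalities
up to a bounded factor, and a criterion for a form to be a sum of two even unimodular forms.
\end{abstract}

\maketitle

\section*{Introduction}
Let $A$ and $B$ be real symmetric or Hermitian matrices with known eigenvalues. Horn's problem asks for the possible
eigenvalues of $A+B$. It was solved by Klyachko and by Knutson and Tao (see \cite{K}, \cite{KT}), and the same
inequalities govern the invariant factors of a \emph{product} of matrices over a discrete valuation ring
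(see \cite{F}). The study of invariant factors of a \emph{sum} goes back to Thompson, who found necessary
divisibility relations in \cite{T1} and took up the converse in \cite{T2}. Caldeira and Queir\'o \cite{CQ} found
the range of the determinant of the sum over elementary divisor domains.

These works on sums allow independent row and column operations. For symmetric matrices the natural relation is
congruence, $A\mapsto A[g]=g\tr Ag$, whose classes carry more information than the invariant factors.
So let $A_1,\dots,A_m$ be symmetric $n\times n$ matrices over a ring. When does the equation
\begin{equation}\tag{$*$}\label{eq}
A_1[g_1]+\dots+A_m[g_m]=0
\end{equation}
have a solution in invertible matrices $g_i$? Over $\R$ this is a question about inertia; for Hermitian matrices it
was answered by Marques de S\'a \cite{MS}. For $\Z_p$ or $\Z$ and general $n$ we know of no earlier answer, and
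of no published conjecture.

Our first result solves the problem over a henselian valuation ring. Diagonalize all the $A_i$ and discard the
entries of valuation greater than $s$. The criterion is that for each $s$ the orthogonal sum of the remaining forms
has Witt index at least the rank of every summand. In particular, Thompson's relations are not sufficient for
symmetric matrices. Exactly one further condition on the invariant factors is needed, and it is a parity condition.
For a nonstandard model of $\R$ the criterion shows that Weyl's inequalities alone describe the spectra of sums
up to a bounded factor.

Our second result concerns three nonsingular integral matrices of size $n\ge5$. If the sum of their signatures is less
than $n$ in absolute value, then \eqref{eq} is solvable in $SL_n(\Z)$ as soon as it is solvable in every $SL_n(\Z_p)$.
The bound on the signatures cannot be relaxed. The forms may be definite, and the conclusion is about their classes
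rather than their genera. For instance, every nonsingular indefinite even $8\times8$ matrix is a difference of two
Gram matrices of $E_8$. The proof follows the fibration method for strong approximation, with affine quadrics as fibres
(compare \cite{CX}).

Some cases remain open. The first result excludes residue characteristic two and residue fields with fewer than
$\max(7,m)$ elements. The second says nothing for $n\le4$, and it leaves conditions at finitely many primes
which we do not make explicit in general.

Here is the plan of the text. Section 1 fixes the notation and restates \eqref{eq} in terms of isotropic sublattices.
Section 2 contains the statements of both theorems and the proof of the first one. In section 3 we prove the Hasse
principle. Section 4 treats invariant factors, real eigenvalues and even unimodular forms.

\section{The setup}
\subsection{Quadratic spaces}
All fields carrying quadratic spaces have characteristic different from two. We write $b$ for a symmetric bilinear
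form and put $q(x)=b(x,x)$. A subspace or a submodule is called \emph{isotropic} if $b$ vanishes on it identically.
All maximal isotropic subspaces of a nondegenerate space $V$ have the same dimension, the Witt index $\ind V$.
We use the following facts on nondegenerate spaces (see \cite{L}, Chapter I).
\begin{itemize}
\item The group $O(V)$ is generated by reflections. It is transitive on the nonzero vectors with a given value of $q$.
\item If $\ind V>0$, then $q$ takes all values, $V$ is spanned by isotropic vectors, and each nonzero isotropic
vector lies in a hyperbolic plane.
\end{itemize}
We also use that a vector space over a field $k$ is not a union of $m$ proper subspaces if $m$ is finite and $m\le |k|$.

\subsection{Lattices over valuation rings}
Let $K$ be a field with a henselian valuation $v\colon K\to\Gamma\cup\{\infty\}$, where $\Gamma$ is any ordered abelian
group. Let $\cO$, $\fm$ and $k$ be the valuation ring, its maximal ideal and the residue field.
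We assume that $\operatorname{char}k\ne2$. A bar denotes reduction modulo $\fm$. Recall that for a system of
$N$ polynomial equations in $N$ unknowns over $\cO$, any solution over $k$ with invertible Jacobian matrix lifts to $\cO$
(see \cite{M}, Theorem I.4.2).

By a \emph{lattice} we mean a free $\cO$-module $L$ of finite rank with Gram matrix $\diag(a_1,\dots,a_r)$,
where $0\ne a_j\in\cO$. The elements $v(a_j)$ are the \emph{exponents} of $L$. For $s\in\Gamma$ let $L^{\le s}$ be
the span of the basis vectors with exponents at most $s$. We put $L_K=L\otimes K$ and $\ind L=\ind L_K$.
A \emph{sublattice} is a direct summand of the module $L$. Finitely generated torsion free $\cO$-modules are free, so
the intersection of $L$ with a subspace of $L_K$ is a sublattice.

Every symmetric matrix over $\cO$ is congruent to a diagonal one. Indeed, since $2$ is a unit, the least valuation
of a value of $b$ is attained at some $q(x)$, and then $\cO x$ splits off. For each of the matrices $A_1,\dots,A_m$
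we fix a diagonalization and let $L_i$ be the lattice formed by its nonzero entries. We set
\[
L=L_1\perp\dots\perp L_m,\qquad r_i(s)=\rk L_i^{\le s},
\]
and denote the projections by $\pr_i\colon L\to L_i$.

\subsection{Isotropic sublattices}
\begin{dfn}
A sublattice $U\subset L$ is \emph{full} if $\pr_iU=L_i$ for all $i$. The same word is used for subspaces of a direct sum
of vector spaces.
\end{dfn}

\begin{lem}\label{full}
Let $|k|\ge m$. If $L$ has a full isotropic sublattice $U$, then \eqref{eq} has a solution in $GL_n(\cO)$.
\end{lem}
\begin{proof}
Let $Z_i$ be the kernel of $\bar U\to\bar L_i$; it has codimension $\rk L_i\le n$. Choose
$u_1,\dots,u_n\in U$ one after another so that
\[
\bar u_j\notin Z_i+\operatorname{span}(\bar u_1,\dots,\bar u_{j-1})\quad\text{whenever } j\le \rk L_i .
\]
At each step we avoid at most $m$ proper subspaces. The $u_j$ define a map $h\colon\cO^n\to U$, and each $\pr_ih$ is
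surjective by Nakayama's lemma. Hence the pullback of the form of $L_i$ is congruent to $A_i$. These pullbacks add up
to zero because $U$ is isotropic.
\end{proof}

\subsection{Rational forms}
The signature $\sigma(A)$ of a real symmetric matrix is the number of its positive eigenvalues minus the number of
negative ones. We need the following classical results (see \cite{C}, Chapters 4, 6, 8 and 9). A nondegenerate form in
at least five variables has a nonzero isotropic vector over each $\Q_p$, and over $\Q$ if it is rational and indefinite.
For odd $p$, unimodular $\Z_p$-lattices are classified by the rank and the determinant modulo squares of units.
Finally, one has strong approximation for quadrics (\cite{C}, Chapter 9, Theorem 1.5).

\begin{thm}\label{sa}
Let $q$ be a nondegenerate indefinite rational form in at least four variables and let $a\in\Q^\times$. Then the rational
points of the quadric $q=a$ are dense in its points over the finite adeles.
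\end{thm}

\section{Sums over valuation rings}
\subsection{Main theorems}
\begin{thm}\label{local}
Let $\cO$ be a henselian valuation ring whose residue field has characteristic different from two and at least $\max(7,m)$
elements. Let $A_1,\dots,A_m$ be symmetric $n\times n$ matrices over $\cO$, possibly singular. Then \eqref{eq} has a
solution in $GL_n(\cO)$ if and only if
\begin{equation}\label{witt}
\ind\big(L_1^{\le s}\perp\dots\perp L_m^{\le s}\big)\ \ge\ \max_i r_i(s)\qquad\text{for all } s\in\Gamma .
\end{equation}
\end{thm}

\begin{thm}\label{global}
Let $n\ge5$ and let $A_1,A_2,A_3$ be nonsingular symmetric integral $n\times n$ matrices such that
\[
|\sigma(A_1)+\sigma(A_2)+\sigma(A_3)|<n .
\]
Then \eqref{eq} has a solution in $SL_n(\Z)$ if and only if it has a solution in $SL_n(\Z_p)$ for every prime $p$.
\end{thm}

\begin{rem}
Theorem \ref{local} fails for the residue fields $\F_3$ and $\F_5$. Take $n=1$ and the triple $(1,1,-1)$ over $\Z_3$ or
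$(1,1,1)$ over $\Z_5$. The ternary form has index one, but none of its zeros has three unit coordinates.
For the hypothesis of Theorem \ref{global} see Example \ref{sharp}.
\end{rem}

The rest of this section proves Theorem \ref{local}. We build a full isotropic sublattice by adding the
exponents in increasing order, keeping its rank as large as possible at every step.

\subsection{Almost isotropic vectors}
\begin{lem}\label{hensel}
Let $x_1,\dots,x_u$ be vectors of a lattice $M$ which are linearly independent modulo $\fm$. Suppose that every
$v(b(x_j,x_l))$ is greater than all the exponents of $M$. Then there are vectors $x_j'\in x_j+\fm M$ spanning an isotropic
sublattice. In particular, $\ind M\ge u$.
\end{lem}
\begin{proof}
Let $D$ be the diagonal Gram matrix of $M$ and let $X$ be the matrix with columns $x_j$. There is a matrix $Y$ over $\cO$
with $Y\tr X=1$. Write $X\tr DX=cS$, where $c$ is an entry of least valuation and $S$ is a symmetric matrix over $\cO$.
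By assumption, $cD^{-1}$ has entries in $\fm$. We look for $X'=X+cD^{-1}YT$ with a symmetric matrix $T$ over $\cO$. Then
\[
D[X']=c\big(S+2T+T\,Y\tr(cD^{-1})Y\,T\big).
\]
The vanishing of the bracket is a system of $u(u+1)/2$ equations in as many unknowns. Modulo $\fm$ it reads $S+2T=0$,
so it has a solution over $\cO$.
\end{proof}

\subsection{General position}
In this subsection $V=V_0\perp V_1\perp\dots\perp V_m$ is a nondegenerate space over a field $k$ with $|k|\ge7$.
The first lemma is a variant of a classical statement on zeros of diagonal forms
(\cite{BS}, Algebraic Supplement, section 1) and has the same proof.

\begin{lem}\label{vector}
Suppose that at least two of the $V_i$ are nonzero, and let $0\ne x\in V$. Then there is a vector $y=\sum y_i$,
$y_i\in V_i$, such that $q(y)=q(x)$ and $q(y_i)\ne0$ whenever $V_i\ne0$.
\end{lem}
\begin{proof}
We first find $y$ with $q(y)=q(x)$ and with at least one anisotropic component. If $x$ itself has none, then $q(x)=0$ and
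some $V_i$ has positive index. In this case take an anisotropic $y_j$ in another summand, take $y_i\in V_i$ with
$q(y_i)=-q(y_j)$, and put $y=y_i+y_j$.

Now replace all isotropic components of $y$ by zero. Suppose that $\alpha=q(y_i)\ne0$, while $y_j=0$ and $V_j\ne0$.
Pick $z\in V_j$ with $\beta=q(z)\ne0$. Since $|k|>5$, there is $t\ne0$ with $\beta t^2\ne\pm\alpha$. The vector
\[
\frac{\alpha-\beta t^2}{\alpha+\beta t^2}\,y_i+\frac{2\alpha t}{\alpha+\beta t^2}\,z
\]
has value $\alpha$. Putting it in place of $y_i$ increases the number of anisotropic components, and we repeat.
\end{proof}

\begin{lem}\label{position}
For any subspace $I\subset V$ there exists $\gamma\in O(V)$ such that
\[
\dim\pr_i(\gamma I)=\min(\dim I,\dim V_i),\qquad i=1,\dots,m .
\]
\end{lem}
\begin{proof}
We use induction on $\dim I$. There is nothing to prove if $I=0$ or if at most one summand is nonzero.
Otherwise choose $0\ne x\in I$, anisotropic if possible. After applying an isometry we may assume that $x$ is the vector $y$
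of Lemma \ref{vector}.

The subspace $S=V_0+\sum_{i\ge1}ky_i$ is nondegenerate and contains $y$. If $q(y)\ne0$, put $P=ky$. If $q(y)=0$, let
$P\subset S$ be a hyperbolic plane containing $y$; in this case $I$ is isotropic, so $I\subset y^\perp=ky\oplus P^\perp$.
In both cases $I=ky\oplus I'$ with $I'\subset P^\perp$, and
\[
P^\perp=(S\cap P^\perp)\perp V_1'\perp\dots\perp V_m',\qquad V_i'=V_i\cap y_i^\perp .
\]
By induction, an isometry which is the identity on $P$ makes the projections of $I'$ to all the $V_i'$ have maximal rank.
If $V_i\ne0$, then $\pr_iI$ contains $y_i$, and its quotient by $ky_i$ is the projection of $I'$ to $V_i'$.
Hence $\dim\pr_iI=1+\min(\dim I-1,\dim V_i-1)$.
\end{proof}

\subsection{Adding an exponent}
\begin{prop}\label{step}
Let $|k|\ge7$ and assume \eqref{witt}. Then $L$ has a full isotropic sublattice of rank $\ind L$.
\end{prop}
\begin{proof}
We use induction on the number of distinct exponents, the case $L=0$ being trivial. Let $s$ be the largest exponent and
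fix $c\in\cO$ with $v(c)=s$. Write $L_i=L_i'\perp N_i$, where $N_i$ is spanned by the basis vectors of exponent $s$, and
accordingly $L=L'\perp N$. The form $c^{-1}b$ makes $\bar N=\bar N_1\perp\dots\perp\bar N_m$ a nondegenerate space over $k$.
Put $u=\ind L'$ and $w=\ind L-u$. The lattices $L_i'$ satisfy \eqref{witt}, so there is a full isotropic sublattice
$U'\subset L'$ with a basis $e_1,\dots,e_u$.

\emph{Step 1.} We claim that
\begin{equation}\label{small}
x\in L'_K,\quad x\perp U',\quad q(x)\in c\,\cO\quad\Longrightarrow\quad x\in U'_K+\fm L' .
\end{equation}
Otherwise the image of $x$ in $(L'/U')\otimes K$ has a coordinate outside $\fm$. Then there are $\lambda\in\cO$ and
$x'\in(\lambda x+U'_K)\cap L'$ such that $e_1,\dots,e_u,x'$ are independent modulo $\fm$. The only possibly nonzero entry of
their Gram matrix is $\lambda^2q(x)$. All exponents of $L'$ are less than $s$, so Lemma \ref{hensel} gives $\ind L'>u$,
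which is absurd.

\emph{Step 2.} Extend $U'_K$ to an isotropic subspace $W\subset L_K$ of dimension $u+w$. By the maximality of $U'_K$ we have
$W\cap L'_K=U'_K$, so the projection of $W$ to $N_K$ has dimension $w$. Let $y_1,\dots,y_w$ be a basis of its intersection
with $N$, and choose $x_j\in L'_K$ with $x_j+y_j\in W$. By \eqref{small} we can arrange that
\begin{equation}\label{xy}
x_j\in\fm L',\qquad x_j\perp U',\qquad b(x_j,x_l)+b(y_j,y_l)=0 .
\end{equation}
These relations persist if we apply an isometry of $N$ to the $y_j$. Reflections of $\bar N$ lift to $N$, hence so do all
isometries. By Lemma \ref{position} we may assume that $I=\operatorname{span}(\bar y_1,\dots,\bar y_w)$ satisfies
$\dim\pr_iI=\min(w,\rk N_i)$ for all $i$.

\emph{Step 3.} Let $Z_i$ be the kernel of $\bar U'\to\bar L_i'$, so that $\dim Z_i=u-\rk L_i'$. Condition \eqref{witt}
at $s$ says that $u+w\ge\rk L_i'+\rk N_i$. Therefore the codimension of $\pr_iI$ in $\bar N_i$ is at most $\dim Z_i$.
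We choose linear maps $\phi_i\colon U'\to N_i$ with
\begin{equation}\label{onto}
\bar\phi_i(Z_i)+\pr_iI=\bar N_i
\end{equation}
and put $\phi=\sum\phi_i\colon U'\to N$.

\emph{Step 4.} Extend the coordinate functions of $U'$ to linear forms $\eta_a\colon L'\to\cO$, and define
$f_a\in L'_K$ by $b(f_a,\cdot)=c\,\eta_a$. The exponents of $L'$ are less than $s$, so $f_a\in\fm L'$. Consequently
$b(f_a,f_d)$ and $b(f_a,x_j)$ lie in $c\,\fm$, while $b(f_a,e_d)=c\,\delta_{ad}$. Consider the $u+w$ vectors
\begin{gather*}
e_a+\phi e_a-\frac1{2c}\sum_d b(\phi e_a,\phi e_d)\,f_d,\qquad a=1,\dots,u,\\
x_j+y_j-\frac1c\sum_d b(y_j,\phi e_d)\,f_d,\qquad j=1,\dots,w .
\end{gather*}
They lie in $L$, and by \eqref{xy} all their scalar products lie in $c\,\fm$. Their reductions are
$\bar e_a+\bar\phi\bar e_a$ and $\bar y_j$, which are independent. Lemma \ref{hensel} gives an isotropic sublattice
$U\subset L$ of rank $u+w$ such that $\bar U$ is the sum of $I$ and the graph of $\bar\phi$.

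The space $\pr_i\bar U$ maps onto $\bar L_i'$ because $U'$ is full, and it contains $\bar N_i$ by \eqref{onto}.
So $U$ is full by Nakayama's lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{local}.}
Sufficiency follows from Proposition \ref{step} and Lemma \ref{full}. Conversely, a solution of \eqref{eq} gives a map
$\cO^n\to L$ with isotropic image which projects onto every $L_i$. Fix $s$ and $i$, and choose $r_i(s)$ vectors of the image
which project to a basis of $L_i^{\le s}$. Their components in $L^{\le s}$ are independent modulo $\fm$. The scalar products
of these components are opposite to those of the remaining components, so they have valuation greater than $s$.
Lemma \ref{hensel} gives $\ind L^{\le s}\ge r_i(s)$. \qed

\section{The Hasse principle}
\subsection{Frames}
Throughout this section $m=3$, $n\ge5$ and the $A_i$ are nonsingular. The base ring is $\Z$ or $\Z_p$. Now $L_i$ denotes
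the free module of rank $n$ with Gram matrix $A_i$, and $L=L_1\perp L_2\perp L_3$.

\begin{dfn}
A \emph{frame} is a tuple $X=(x_1,\dots,x_{n-1})$ of vectors of $L$ with all $b(x_j,x_l)=0$. We put
\[
\ell_i(x)=\det(\pr_ix_1,\dots,\pr_ix_{n-1},\pr_ix).
\]
We write $H_i$ for the span of the $\pr_ix_j$, and $\Delta_i(X)$ for their Gram determinant. A \emph{completion} of $X$ is
a vector $x\in L$ such that
\begin{equation}\label{compl}
b(x_j,x)=0\quad(j<n),\qquad q(x)=0,\qquad \ell_1(x)=\ell_2(x)=\ell_3(x)=1 .
\end{equation}
\end{dfn}

A frame with a completion is the same as a solution of \eqref{eq} in $SL_n$: the columns of $g_i$ are the projections to
$L_i$ of $x_1,\dots,x_{n-1},x$.

\subsection{Local solutions}
Here the base ring is $\Z_p$.

\begin{lem}\label{open}
If \eqref{eq} has a solution in $SL_n(\Z_p)$, then the frames admitting a completion contain a nonempty open subset of the
space of frames.
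\end{lem}
\begin{proof}
Put $C_i=A_i[g_i]$. We first arrange that $C_1$ and $C_2$ are not proportional. If they are, then all three $C_i$ are
proportional. Since $n\ge5$, there is $w\ne0$ with $w\tr C_i^{-1}w=0$ for all $i$. For small $\varepsilon$ the matrix
$h=1+\frac\varepsilon2C_i^{-1}ww\tr$ lies in $SL_n(\Z_p)$, and $C_i[h]=C_i+\varepsilon ww\tr$. So we may replace
$C_2$ and $C_3$ by $C_2+\varepsilon ww\tr$ and $C_3-\varepsilon ww\tr$ with $\varepsilon\ne0$.

Now there is a primitive vector $e\in\Z_p^n$ such that $C_1^{-1}e$ and $C_2^{-1}e$ are independent. Multiplying all the
$g_i$ on the right by one element of $SL_n(\Z_p)$, we make $e$ the last standard basis vector.

Let $X$ and $x=x_n$ be the corresponding frame and completion. Write $\ell_i=b(\nu_i,\cdot)$ with
$0\ne\nu_i\in L_i\otimes\Q_p$. The gradients in $x$ of the equations \eqref{compl} are
$x_1,\dots,x_{n-1},2x_n,\nu_1,\nu_2,\nu_3$. Suppose that $\sum_jy_jx_j=\sum_ic_i\nu_i$ is a nontrivial relation; then
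$y=(y_j)\ne0$. Taking scalar products with the vectors $\pr_ix_j$ we get $C_iy=c_ie$ for all $i$, contrary to the choice of $e$.
So the gradients are independent, and by the implicit function theorem every frame close to $X$ has a completion.
\end{proof}

In the next two lemmas $p$ is odd and the $A_i$ are unimodular. A frame is \emph{good} if all the $\bar H_i$ have
dimension $n-1$ and at least one of $\Delta_1$, $\Delta_2$ is a unit. Here $\bar H_i$ is the image of $H_i$ in $\bar L_i$.

\begin{lem}\label{good}
A good frame has a completion.
\end{lem}
\begin{proof}
Let $U'$ be the span of the frame. The module $V=U'^\perp/U'$ is unimodular of rank $n+2$, and the forms
$\ell_i=b(\nu_i,\cdot)$ descend to it. Here $\bar\nu_i$ spans the orthogonal complement of $\bar H_i$ in $\bar L_i$.
A linear relation between the $\ell_i$ on $\bar V$ would give a nonzero vector $\sum c_i\bar\nu_i\in\bar U'$.
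Each $\pr_i$ is injective on $\bar U'$, so every $\bar H_i$ would be degenerate. This is excluded.

Hence $V_1=\{\ell_1=\ell_2=\ell_3\}$ is a direct summand of $V$ of corank two, and $\ell_1\ne0$ on $\bar V_1$. The form on
$\bar V_1$ has rank at least $n-2\ge3$. Its nondegenerate part therefore has positive index, and the isotropic vectors outside
the radical span $\bar V_1$. Choose one of them with $\ell_1\ne0$. Lift it to an isotropic vector of $V_1$ by Hensel's lemma,
divide by the value of $\ell_1$, and take a representative in $U'^\perp$.
\end{proof}

\begin{lem}\label{exists}
A full isotropic sublattice $U$ of rank $n+1$ contains a good frame.
\end{lem}
\begin{proof}
The kernels of the three projections on $\bar U$ are lines. Take the preimage in $\bar U$ of a nondegenerate hyperplane of
$\bar L_1$. Since $p\ge3$, this preimage has a hyperplane containing none of the three lines. Lift a basis of it to $U$.
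\end{proof}

The following statement is not needed for the proof of Theorem \ref{global}, but it disposes of almost all of the local conditions.

\begin{cor}
Let $p\ge7$. If the coranks of $A_1,A_2,A_3$ modulo $p$ add up to $r\le n-5$, then \eqref{eq} has a solution in $SL_n(\Z_p)$.
\end{cor}
\begin{proof}
Let $r=0$. Then $\ind\bar L\ge(3n-2)/2\ge n+1$. Lemmas \ref{position} and \ref{hensel} give a full isotropic sublattice of
rank $n+1$, and the last two lemmas apply. In general, diagonalize the $A_i$ and complete each of the $r$ nonunit entries $a$
to the triple $a,\,1,\,-1-a$. We obtain diagonal matrices $D_i$ of size $r$ with sum zero, such that $D_i$ has the same nonunit
entries as $A_i$. By the classification of unimodular lattices, $A_i$ is congruent to $D_i\perp A_i'$ with $A_i'$ unimodular.
Rescaling a basis vector of $A_i'$, we make the congruence have determinant one. Now apply the case $r=0$ to the $A_i'$.
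\end{proof}

\subsection{A sieve}
We need a weak form of Ekedahl's sieve \cite{E}, for which we include a proof.

\begin{lem}\label{sieve}
Let $Y\subset\mathbb A^N_\Z$ be a closed subscheme such that $Y_\Q$ has codimension at least two. Let $S$ be a finite set of
primes with $Y(\F_p)\ne\F_p^N$ for $p\notin S$. Let $\Omega_p\subset\Z_p^N$, $p\in S$, be nonempty open sets and let
$\Omega_\infty\subset\R^N$ be a nonempty open cone. Then there is a point of $\Z^N$ which lies in all these sets and whose
reduction modulo every $p\notin S$ is outside $Y$.
\end{lem}
\begin{proof}
The points of a congruence class in $\Z^N$ which lie in a nonempty open cone are Zariski dense. Choose
$a\in\Z^N\setminus Y(\Q)$ lying in all the $\Omega_p$. The set $T$ of primes $p\notin S$ with $a\in Y(\F_p)$ is finite.
The lines joining $a$ to $Y(\overline\Q)$ lie in a hypersurface. So there is $d\in\Z^N\cap\Omega_\infty$ such that the line
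$a+td$ misses $Y(\overline\Q)$ and $a+d\notin Y(\F_p)$ for $p\in T$. By the Nullstellensatz, the line misses $Y$ modulo all
primes outside a finite set $T'$. Take $a+td$, where $t$ is a large positive integer congruent to $1$ modulo the primes of $T$
and divisible by high powers of the primes of $S\cup(T'\setminus T)$.
\end{proof}

\subsection{The global construction}
We work over $\Z$ and assume the hypotheses of Theorem \ref{global}, including local solvability. Put
$\sigma=\sum\sigma(A_i)$. Changing all signs if necessary, we assume $\sigma\ge0$. By parity, $\sigma\le n-2$. At most one
$A_i$ is negative definite, so we may assume that $A_1$ and $A_2$ take positive values. For every $p$ we fix a nonempty open
set $\Phi_p$ of frames in $L\otimes\Z_p$ admitting a completion (Lemma \ref{open}).

\begin{prop}\label{U}
There exist a finite set of primes $S$, containing the divisors of $2\prod\det A_i$, and an isotropic direct summand
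$U\subset L$ of rank $n+1$ such that
\begin{enumerate}
\item $U\otimes\Z_p$ contains a frame from $\Phi_p$ for $p\in S$;
\item $U\otimes\Z_p$ is full for $p\notin S$;
\item $U\cap L_i=0$ for $i=1,2,3$.
\end{enumerate}
\end{prop}
\begin{proof}
The anisotropic part of $L\otimes\Q$ has dimension at most $\max(4,\sigma)$, and this dimension has the parity of $n$.
So it is at most $n-2$, and the Witt index is at least $n+1$. Write $L\otimes\Q=(P\oplus P^*)\perp E$, where $P$ and $P^*$
are dual isotropic subspaces of dimension $n+1$.

Let $G$ be the variety of isotropic subspaces of dimension $n+1$. It is smooth and geometrically irreducible, since
$2(n+1)<3n$. It contains the open cell of subspaces
\[
\{x+\phi x+\omega x-\tfrac12\phi^*\phi x:\ x\in P\},\qquad
(\phi,\omega)\in\operatorname{Hom}(P,E)\times\Lambda^2P^*\simeq\mathbb A^N .
\]
For $S$ large enough the decomposition and the cell are defined over $\Z[1/S]$. Let $Y$ be the closed subscheme of the cell
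where the subspace is not full or meets some $L_i$ nontrivially.

We check that $Y_\Q$ has codimension at least two. Work over $\overline\Q$ and fix $U\in G$. The subspaces $W$ of dimension
$2n$ with $U+W\ne L$ have codimension two in their Grassmannian. The subspaces $W$ of dimension $n$ with $U\cap W\ne0$ have
codimension $n$. So in both cases the pairs $(U,W)$ in special position have codimension at least two. The nondegenerate $W$
form one open orbit of the orthogonal group. Hence the same bound holds in $G$ for each fixed nondegenerate $W$, in particular
for $W=L_i^\perp$ and $W=L_i$.

Enlarge $S$ so that $Y(\F_p)\ne\F_p^N$ for $p\notin S$. For $p\in S$, the points of $G(\Q_p)$ containing a frame from $\Phi_p$
form an open set. It is nonempty because the index is at least $n+1$, and it meets the cell because $G$ is smooth and
irreducible. After multiplying the coordinates by a unit of $\Z[1/S]$, it meets $\Z_p^N$ for each $p\in S$. Apply Lemma
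\ref{sieve} to the closure of $Y$ in $\mathbb A^N_\Z$, and intersect the resulting subspace with $L$.
\end{proof}

Every point of $U^{n-1}$ is a frame. On this affine space consider the rational function
\[
\theta(X)=\sum_{i=1}^3\frac{\det A_i}{\Delta_i(X)} .
\]

\begin{prop}\label{X}
There is a frame $X\in U^{n-1}$ such that
\begin{enumerate}
\item $X$ has a completion over $\Z_p$ for every $p$;
\item all $\Delta_i(X)$ and $\theta(X)$ are nonzero;
\item for $i=1,2$ the form is positive on the line orthogonal to $H_i$ in $L_i\otimes\R$.
\end{enumerate}
\end{prop}
\begin{proof}
The space $U\otimes\Q$ is full. Let $z_i$ span the kernel of $\pr_i$ on it. By Proposition \ref{U}(3), $\pr_iz_j\ne0$ for
$i\ne j$. Over any extension of $\Q$, take hyperplanes $J_i\not\ni\pr_iz_j$ of $L_i$ and $J_j\not\ni\pr_jz_i$ of $L_j$. The
intersection of their preimages in $U$ has dimension $n-1$ and contains neither $z_i$ nor $z_j$. A basis of it is a frame with
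\begin{equation}\label{hyp}
H_i=J_i,\qquad H_j=J_j .
\end{equation}

Work over $\overline\Q$. The frames with $\dim H_i<n-1$ have codimension two in $U^{n-1}$. Away from them, the hypersurface
$\Delta_i=0$ is a bundle with irreducible fibres over the irreducible quadric of degenerate hyperplanes of $L_i$. So this
hypersurface is irreducible. Since isotropic vectors span $L_i$, we can take $J_i$ degenerate and $J_j$ nondegenerate in
\eqref{hyp}. Hence the three hypersurfaces are distinct. It follows that $\theta$ has a pole along $\Delta_1=0$, so it is not
identically zero. It also follows that the closed subscheme
\[
Y=\{\Delta_1=\Delta_2=0\}\cup\bigcup_i\{\dim H_i<n-1\}
\]
of $U^{n-1}$ has codimension at least two over $\Q$.

By \eqref{hyp} there are real frames satisfying (3) with $\dim H_1=\dim H_2=n-1$. So the real frames satisfying (2) and (3)
form a nonempty open cone. For $p\notin S$, a frame is good exactly when its reduction is outside $Y$, and good frames exist
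in $U\otimes\Z_p$ by Lemma \ref{exists}. Apply Lemma \ref{sieve} with $\Omega_p=\Phi_p\cap(U\otimes\Z_p)^{n-1}$.
Property (1) holds for $p\in S$ by the choice of $\Phi_p$, and for $p\notin S$ by Lemma \ref{good}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{global}.}
Only sufficiency needs a proof. Take $X$ from Proposition \ref{X} and let $U'$ be its span over $\Q$. The rational space
$H=H_1\perp H_2\perp H_3$ is nondegenerate and contains $U'$. There is a unique $x^0\in H^\perp$ with all $\ell_i(x^0)=1$.
Comparing Gram determinants we find $\Delta_i\,q(\pr_ix^0)=\det A_i$, so $q(x^0)=\theta(X)$.

Write $H\cap U'^\perp=U'\oplus T$. Then $T$ is nondegenerate of dimension $n-1$ and has the same signature as $H$. This
signature is $\sigma-1$ or $\sigma-3$, so it lies between $-3$ and $n-3$. Since $n\ge5$, the space $T$ is indefinite of
dimension at least four. The variety defined by \eqref{compl} consists of the vectors
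\[
x^0+u+t,\qquad u\in U',\quad t\in T,\quad q(t)=-\theta(X)\ne0 .
\]
It is the product of an affine space and a quadric as in Theorem \ref{sa}. So its rational points are dense in its points over
the finite adeles. The adelic points lying in $\prod_pL\otimes\Z_p$ form an open set, which is nonempty by Proposition
\ref{X}(1). A rational point of this set is a completion of $X$ over $\Z$. \qed

\section{Invariant factors, eigenvalues and unimodular forms}
\subsection{Invariant factors}
Let $\cO$ be as in Theorem \ref{local}, with $\Gamma=\Z$ and a uniformizer $\pi$. For $m=3$ this covers $\mathbb C[[t]]$ and
$\Z_p$ with $p\ge7$. Given $e_{ij}\in\Z_{\ge0}\cup\{\infty\}$ for $i\le m$, $j\le n$, put
\[
r_i(s)=\#\{j:e_{ij}\le s\},\qquad \rho(s)=\sum_ir_i(s).
\]

\begin{cor}\label{smith}
Symmetric matrices $A_1,\dots,A_m$ over $\cO$ with sum zero, such that $A_i$ has invariant factors
$\pi^{e_{i1}},\dots,\pi^{e_{in}}$, exist if and only if for every $s$
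\begin{enumerate}
\item $2\max_ir_i(s)\le\rho(s)$;
\item if equality holds in (1), then the sum of all the $e_{ij}\le s$ is even.
\end{enumerate}
\end{cor}
\begin{proof}
We have $\ind L^{\le s}\le\rho(s)/2$. In the case of equality the space is hyperbolic, so its determinant has even valuation.
Thus \eqref{witt} implies (1) and (2).

Conversely, list all the even $e_{ij}$ in nondecreasing order and give them alternating signs. Do the same with the odd ones,
and put $A_i=\diag(\pm\pi^{e_{ij}})$. Two consecutive members of a list span a hyperbolic plane. So the anisotropic part of
$L^{\le s}_K$ has dimension at most two, and it vanishes if $\rho(s)$ and the sum in (2) are both even. Its dimension has the
parity of $\rho(s)$. By (1) and (2) it is therefore at most $\rho(s)-2\max r_i(s)$, which is \eqref{witt}.
\end{proof}

\begin{example}
For $m=3$, condition (1) is equivalent to the divisibility relations of \cite{T1}, taken for all orderings of the summands.
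The exponents $(0,\infty)$, $(0,\infty)$, $(0,1)$ satisfy (1) but violate (2) at $s=1$. They do occur without symmetry,
for the matrices $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&1\\ \pi&\pi\end{smallmatrix}\right)$ and minus their sum.
\end{example}

\subsection{Weyl's inequalities}
Let $A_1,\dots,A_m$, $m\ge2$, be real symmetric matrices. For $t>0$ let $n_i^\pm(t)$ be the number of eigenvalues of
$\pm A_i$ which are at least $t$. If the matrices add up to zero, then Weyl's inequalities give
\begin{equation}\label{weyl}
n_j^\mp\big((m-1)t\big)\le\sum_{i\ne j}n_i^\pm(t)\qquad\text{for all } j \text{ and } t>0 .
\end{equation}

\begin{cor}
There is a constant $\kappa=\kappa(m,n)$ such that \eqref{weyl} implies that \eqref{eq} has a real solution with operator
norms $\|g_i\|,\|g_i^{-1}\|\le\kappa$.
\end{cor}

By the min--max principle, the ordered eigenvalues of $A_i[g_i]$ then differ from those of $A_i$ by factors between
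$\kappa^{-2}$ and $\kappa^2$.

\begin{proof}
Otherwise for each integer $N$ there is a counterexample with $\kappa=N$. We may take it diagonal with entries in $[-1,1]$.
Let $K$ be the ultrapower of $\R$ along a nonprincipal ultrafilter on the positive integers, and let $\cO$ be the ring of its
elements bounded by real numbers. This is a convex valuation ring of a real closed field, so it is henselian
(see \cite{EP}, section 4.3). Its residue field is $\R$. The counterexamples define diagonal matrices over $\cO$ satisfying
\eqref{weyl} for all positive $t\in K$.

Fix $s$ and let $r_i^\pm$ be the numbers of positive and negative diagonal entries of $L_i^{\le s}$. If $r_j^->0$, choose $t$
so that $(m-1)t$ is the least absolute value of a negative entry of $L_j^{\le s}$. Then $v(t)\le s$, and \eqref{weyl} gives
$r_j^-\le\sum_{i\ne j}r_i^+$. The same holds with the signs exchanged. Hence
\[
\ind L^{\le s}=\min\Big(\sum_ir_i^+,\ \sum_ir_i^-\Big)\ge r_j^++r_j^- .
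\]
Theorem \ref{local} gives a solution in $GL_n(\cO)$. The norms of its matrices and of their inverses are bounded by a real
number. So infinitely many of the counterexamples have solutions with one common bound, a contradiction.
\end{proof}

\subsection{Even unimodular forms}
A symmetric integral matrix is \emph{even} if its diagonal entries are even. An even unimodular matrix has size $n=2h$ and
determinant $(-1)^h$, and over each $\Z_p$ it is congruent to the sum of $h$ hyperbolic planes (see \cite{CS}, Chapter 15).

\begin{lem}\label{even}
Let $A_1,A_2$ be even unimodular matrices of size $n\ge4$ and let $C$ be even. Then $A_1[g_1]+A_2[g_2]=C$ has a solution in
$SL_n(\Z_p)$ for every $p$.
\end{lem}
\begin{proof}
Any integral $h\times h$ matrix $Y$ is a sum $Y_1+Y_2$ with $\det Y_i=\pm1$ (compare \cite{H}). Indeed, by the Smith normal
form we may assume $Y=\diag(y_1,\dots,y_h)$. Then take $Y_1=\Pi+\diag(y_1,0,\dots,0)$, where $\Pi$ is the matrix of an $h$-cycle.
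Accordingly write
\[
C=\begin{pmatrix}B&Y\\ Y\tr&D\end{pmatrix}
=\begin{pmatrix}B&Y_1\\ Y_1\tr&0\end{pmatrix}+\begin{pmatrix}0&Y_2\\ Y_2\tr&D\end{pmatrix}.
\]
Both summands are even unimodular, so they have the form $A_i[g_i]$ with $g_i\in GL_n(\Z_p)$ and $\det g_i=\pm1$. The sign can
be corrected by exchanging the two basis vectors of a hyperbolic plane.
\end{proof}

\begin{cor}
Let $A_1,A_2$ be even unimodular matrices of size $n\ge6$. Every nonsingular even matrix $C$ with
$|\sigma(A_1)+\sigma(A_2)-\sigma(C)|<n$ equals $A_1[g_1]+A_2[g_2]$ for some $g_1,g_2\in SL_n(\Z)$.
In particular, let $\Lambda$ be a positive definite even unimodular lattice, such as $E_8$ or the Leech lattice. A nonsingular
even matrix of size $\rk\Lambda$ is a difference of two Gram matrices of $\Lambda$ if and only if it is indefinite.
\end{cor}
\begin{proof}
Apply Theorem \ref{global} with $A_3=-C$, using Lemma \ref{even}, and multiply the $g_i$ on the right by $g_3^{-1}$. For the
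second claim take $A_2=-A_1$. The condition is necessary because two positive definite matrices with definite difference have
different determinants.
\end{proof}

\begin{example}\label{sharp}
A real solution of \eqref{eq} for three nonsingular matrices gives an isotropic subspace of dimension $n$, so it forces
$|\sum\sigma(A_i)|\le n$. In the case of equality the Hasse principle can fail. Let $A_1=A_2$ be a Gram matrix of $E_8$ and let
$A_3=-2\cdot1_8$. Then \eqref{eq} is solvable in $SL_8(\R)$, and in every $SL_8(\Z_p)$ by Lemma \ref{even}. There is no integral
solution: a sum of two positive definite even forms takes values at least $4$ on nonzero vectors, whereas $-A_3$ represents $2$.
\end{example}

\end{document}
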